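\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[round]{natbib}
\usepackage[margin = 1.2in]{geometry}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\scQ}{\mathcal{Q}}
\newcommand{\sigmalo}{\underline{\sigma}}

\title{A Short Proof of Adaptive Convergence Rates for a Dirichlet Process Mixture of Multivariate Normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short, self-contained proof is given of Tokdar's theorem on the posterior convergence rates of a Dirichlet process mixture of multivariate normals. The marginal likelihood is bounded below, sample by sample, directly from the moments of the Dirichlet distribution. The rates then follow from Markov's inequality, with no appeal to a general contraction theorem or to the prior mass of Kullback--Leibler neighborhoods. They hold almost surely and carry smaller powers of $\log n$ than the original rates.
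\end{abstract}

\section{Introduction}

A Dirichlet process (DP) mixture of normals with a prior on the bandwidth needs no tuning to the sample size, and yet its posterior converges at nearly the best possible speed over very different classes of densities. Univariate rates were obtained by \citet{gv01, gv07}. \citet{tokdar11} treated any dimension $d$ with one fixed prior. Up to logarithmic factors, his main theorem gives the rate $n^{-1/2}$ at normal mixtures and $n^{-2/(d+4)}$ at twice differentiable densities. The method was extended to H\"older classes by \citet{stg13}, and its textbook form is in \citet[Section 9.4]{gv17}.

These proofs, the simplest we know of, verify the conditions of the general theorem of \citet{ggv00}, which rests on the existence of Hellinger tests. Most of the labor goes into the prior mass of a Kullback--Leibler neighborhood. One discretizes the mixing distribution, separates its atoms, builds a partition of $\real^d$ around them in three stages, and applies a perturbation lemma for mixtures, a small ball estimate for the Dirichlet distribution and a comparison of divergences, uniformly over the resulting set of densities.

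This article replaces that calculation with one inequality. If $F$ is a DP and $U_1, \ldots, U_N$ are disjoint small cubes, then
\[
E \prod_j F(U_j)^{k_j} \ge n^{-CN} \prod_j w_j^{k_j}
\]
for all counts $k_j$ adding up to $n$ and every probability vector $w$. So the marginal likelihood is within a factor $n^{-CN}$ of the likelihood of any mixture with $N$ atoms in a fixed compact set, apart from the prior cost of the bandwidth. For the numerator of the posterior, a union bound over a grid of finite mixtures is enough. Besides calculus and elementary probability, we use only the two standard descriptions of the DP and Carath\'eodory's theorem on convex hulls.

This gives the twice differentiable case. At a normal mixture it gives the rate $n^{-1/2}(\log n)^{(d+1+s)/2}$ for $s \ge 1$. Tokdar's theorem asserts this rate for every $s > 0$, but its proof also reaches only $s \ge 1$ (Remark \ref{gap}). One more short argument, showing that the posterior keeps the bandwidth away from zero, gives $s = 0$.

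Several ingredients are borrowed, although all are proved here. Truncating the stick-breaking series is the idea of \citet{pati13} and \citet{tokdar11}. Moment matching comes from \citet{gv01}, and the local form we use from \citet{zhang09} and \citet{saha20}, who also cover mixtures only on a region holding the data. Bounding likelihood ratios through upper envelopes follows \citet{ws95}, \citet{bsw99} and \citet{sw01}. The inequality above is a version of the regret bound for Dirichlet mixtures in universal coding \citep{kt81}. The bandwidth argument is a localized, multivariate form of the trigonometric rank method of \citet{mwy24}. The strategy of letting the posterior exclude small bandwidths is used by \citet{bw26} to prove consistency when $d = 1$.

\section{The DP location mixture model}
\label{model}

Write $\phi_\sigma$ for the $N(0, \sigma^2 I)$ density on $\real^d$, and $p_{F,\sigma}(x) = \int \phi_\sigma(x - z)\,dF(z)$ for a finite measure $F$. Under the prior $\Pi$, the density is $p = p_{F,\sigma}$, where $F \sim \textit{DP}(\alpha)$ and, independently, $\sigma^{-d}$ is gamma distributed with shape $a$ and rate $b$. Put $|\alpha| = \alpha(\real^d)$ and $\bar\alpha = \alpha/|\alpha|$.

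The masses that $F$ gives to a finite partition are Dirichlet distributed \citep{ferguson73}. Hence, for disjoint Borel sets $U_1, \ldots, U_N$ and nonnegative integers $k_j$ with sum $n$,
\begin{equation}
\label{dp1}
E\prod_{j} F(U_j)^{k_j} = \frac{\prod_j \alpha(U_j)^{[k_j]}}{|\alpha|^{[n]}}, \qquad t^{[k]} = t(t+1)\cdots(t+k-1).
\end{equation}
Also, by \citet{sethuraman94}, we may take
\begin{equation}
\label{dp2}
F = \sum_{j \ge 1} \pi_j \delta_{Z_j}, \qquad \pi_j = V_j \prod_{i<j}(1 - V_i),
\end{equation}
with $V_j \sim \textit{Be}(1, |\alpha|)$ and $Z_j \sim \bar\alpha$ all independent. The prior and the posterior are regarded as laws of $\sigma$ and these variables.

We assume that $\bar\alpha$ has a strictly positive density, in the sense that it is bounded away from zero on compact sets, and that for some $b_0, b_1 > 0$,
\begin{equation}
\label{tail}
1 - \bar\alpha([-t,t]^d) \le b_0 e^{-b_1 t^2}, \qquad t > 0.
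\end{equation}
These are the assumptions of \citet{tokdar11} in the form in which his proofs use them.

\section{Posterior convergence rates}
\label{rates}

Let $X_1, X_2, \ldots$ be independent with law $P_0$ and density $p_0$. The posterior is
\[
\Pi_n(A) = \frac{\int_A L_n(p)\,d\Pi}{\int L_n(p)\,d\Pi}, \qquad L_n(p) = \prod_{i=1}^n \frac{p(X_i)}{p_0(X_i)}.
\]
It converges at rate $\epsilon_n$ in a metric $\rho$ if, for some constant $M$,
\begin{equation}
\label{rate}
\Pi_n\{\rho(p, p_0) > M\epsilon_n\} \to 0 \quad \text{almost surely}.
\end{equation}
We work with the Hellinger metric $h(p,q) = \|\sqrt p - \sqrt q\|_2$. This covers the $L_1$ metric too, since $h^2(p,q) \le \|p - q\|_1 \le 2h(p,q)$.

\begin{theorem}
\label{main}
For the prior of Section \ref{model}, \eqref{rate} holds in the Hellinger and $L_1$ metrics in each of the following cases.
\begin{enumerate}
\item (Super-smooth.) $p_0 = p_{F_0,\sigma_0}$ for a compactly supported probability measure $F_0$ and some $\sigma_0 > 0$, and $\epsilon_n = n^{-1/2}(\log n)^{(d+1)/2}$.
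\item (Ordinary-smooth.) $p_0$ is compactly supported and twice continuously differentiable, its Laplacian satisfies $J = \int_{\{p_0 > 0\}} (\Delta p_0)^2/p_0 < \infty$, and $\epsilon_n = n^{-2/(d+4)}(\log n)^{(2d+4)/(d+4)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{compare}
Theorem 1 of \citet{tokdar11} has the larger exponents $(d+1+s)/2$ and $(4d+2)/(d+4) + s$, with $s > 0$ arbitrary. Its statement leaves out hypotheses that its proof imposes. Proposition 4 there takes $F_0$ compactly supported, and Proposition 3 there takes both $\int \|\nabla p_0\|^4/p_0^3$ and $\int \|\nabla^2 p_0\|_2^2/p_0$ finite. Finiteness of the second integral alone implies $J < \infty$. With these hypotheses left out, part 1 is false in both metrics and part 2 is false in the Hellinger metric; see Proposition \ref{needed} in the Appendix. We make no claim about the $L_1$ rate when $J = \infty$, a case that the original proof does not treat either.
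\end{remark}

Throughout, $\ell = \log n$ and $n$ is large. Positive constants $c$, $C$, and those implied by $\lesssim$ and $\asymp$, may depend on $p_0$ and the prior but not on $n$. \emph{Eventually} means almost surely for all large $n$. By the Borel--Cantelli lemma, a statement that fails with probability at most $n^{-2}$ holds eventually.

Let $B = [-R,R]^d$. In the super-smooth case take $R = C\sqrt\ell$, with $C$ so large that $P_0(B^c) \le n^{-3}$. In the ordinary-smooth case take a constant $R \ge 1$ with $P_0(B^c) = 0$. Either way, $X_1, \ldots, X_n \in B$ eventually.

Section \ref{thickness} proves the thickness bound
\begin{equation}
\label{thick}
\int L_n(p)\,d\Pi \ge e^{-\Lambda} \quad \text{eventually},
\end{equation}
with $\Lambda = C\ell^{d+1}$ in the super-smooth case and $\Lambda = Cn^{d/(d+4)}\ell^{(3d+4)/(d+4)}$ in the ordinary-smooth case. Note that $\ell = o(\Lambda)$ and $\Lambda = o(n)$. We take \eqref{thick} for granted until then. Call a sequence of sets $A_n$ \emph{negligible} if $\Pi_n(A_n) \to 0$ almost surely.

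\begin{lemma}
\label{small}
If $\Pi(A_n) \le e^{-2\Lambda}$, then $A_n$ is negligible.
\end{lemma}

\begin{proof}
Since $EL_n(p) \le 1$, Markov's inequality gives $\int_{A_n} L_n\,d\Pi \le n^2 e^{-2\Lambda}$ eventually. Now divide by \eqref{thick}.
\end{proof}

\section{Sieve construction}
\label{sieve}

\subsection{Densities close to a finite mixture}

An \emph{$N$-mixture} is a function $\sum_{j \le N} w_j \phi_\sigma(\cdot - z_j)$ with $w_j \ge 0$, $\sum_j w_j \le 1$ and $\sigma \ge 1/n$. Let $\scQ_N$ be the set of densities that are within $n^{-3}$ of some $N$-mixture, uniformly on $B$.

\begin{theorem}
\label{basic}
Let $1 \le N \le n$ and $\epsilon^2 = M(N\ell + \Lambda)/n$, with $M$ a large constant. Then $\{p \in \scQ_N : h(p,p_0) > \epsilon\}$ is negligible.
\end{theorem}

\begin{proof}
A kernel $\phi_\sigma(\cdot - z)$ with $\sigma \ge 1/n$ is at most $n^{-3}$ on $B$ if $\sigma > n^3$ or $\|z\| > n^4$. Deleting such terms changes an $N$-mixture by at most $n^{-3}$ on $B$. What remains is described by $(d+1)N + 1$ parameters in $[-n^4, n^4]$, and its derivative in each of them is $O(n^{d+1})$. A parameter grid of mesh $n^{-d-6}$ therefore splits $\scQ_N$ into at most $n^{CN}$ classes, such that two members of a class differ by at most $5n^{-3}$ on $B$.

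In each class pick a $q$ with $h(q,p_0) > \epsilon$, if there is one, and put $u = (q + 5n^{-3})1_B$. Then $u$ dominates the class on $B$, and
\[
\int \sqrt{u p_0} \le 1 - \epsilon^2/2 + \{5n^{-3}(2R)^d\}^{1/2} \le e^{-\epsilon^2/2 + 1/n}.
\]
By Markov's inequality applied to $L_n(u)^{1/2}$,
\[
\Pr\{L_n(u) > e^{-n\epsilon^2/2}\} \le e^{1 - n\epsilon^2/4}.
\]
For large $M$ these probabilities add up to at most $n^{-2}$. So, eventually, $L_n(p) \le e^{-n\epsilon^2/2}$ on the whole set in the statement. Its posterior probability is then at most $e^{\Lambda - n\epsilon^2/2}$, which tends to zero.
\end{proof}

\subsection{Sieves for the two rates}

\begin{proposition}[Stick-breaking sieve]
\label{stick}
Let $H = \lceil 4\Lambda \rceil$. The sets $\{\sigma < 1/n\}$ and $\{\sum_{j > H} \pi_j > n^{-d-3}\}$ are negligible, and \eqref{rate} holds with $\epsilon_n = (\Lambda\ell/n)^{1/2}$.
\end{proposition}

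\begin{proof}
The gamma tail gives $\Pi(\sigma < 1/n) \lesssim e^{-bn/2}$. In \eqref{dp2} we have $\sum_{j>H}\pi_j = \prod_{j \le H}(1 - V_j)$, and the variables $(1-V_j)^{|\alpha|}$ are independent and uniform on $[0,1]$. Hence, by Markov's inequality,
\[
\Pi\Big(\sum_{j>H}\pi_j > n^{-d-3}\Big) \le n^{(d+3)|\alpha|}\,2^{-H}.
\]
Lemma \ref{small} applies to both sets. Outside them $p \in \scQ_H$, because $\phi_\sigma \le n^d$. Apply Theorem \ref{basic} with $N = H$.
\end{proof}

This is part 2 of Theorem \ref{main}. It is also part 1, except for a factor $\sqrt\ell$. To remove that factor we use a second way of entering $\scQ_N$. By moment matching (Lemma \ref{match} in the Appendix), every $p_{F,\sigma}$ with $\sigma \ge 1/n$ lies in $\scQ_N$ for some $N \lesssim N_\sigma$, where
\[
N_\sigma = (\ell + R\sqrt\ell/\sigma)^d .
\]
It is thus enough to bound $\sigma$ from below. The reason for such a bound is that narrow kernels need many atoms to reproduce the tails of $p_0$, and atoms in the tails are expensive under \eqref{tail}.

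\begin{proposition}[Super-smooth sieve]
\label{band}
In the super-smooth case, $\{\sigma < \sigmalo\}$ is negligible for some constant $\sigmalo > 0$, and \eqref{rate} holds with $\epsilon_n = (\ell^{d+1}/n)^{1/2}$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and Theorem \ref{basic}, since $N_\sigma \lesssim \ell^d$ for $\sigma \ge \sigmalo$.

For $\sigma \le \sigma_0/2$ we can write $p_0 = p_{G,\sigma}$ with $G = F_0 * N(0, (\sigma_0^2 - \sigma^2)I)$. The density of $G$ is at least $ce^{-C\|z\|^2}$, uniformly in such $\sigma$. Put $r = \eta\sqrt\ell$, with a constant $\eta > 0$ so small that this density is at least $n^{-0.05}$ on $[r,2r]^d$.

Call an atom $Z_j$ \emph{remote} if $j \le H$ and $Z_j \notin [-r/2, r/2]^d$. Let $m = \lceil D\ell \rceil$. Since $H \lesssim \ell^{d+1}$, \eqref{tail} bounds the prior probability of $m^d$ or more remote atoms by
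\[
\big(H b_0 n^{-b_1\eta^2/4}\big)^{m^d} \le \exp(-b_1\eta^2 D^d \ell^{d+1}/8) \le e^{-2\Lambda},
\]
if the constant $D$ is large. By Lemma \ref{small} and Proposition \ref{stick}, outside a negligible set there are fewer than $m^d$ remote atoms, $\sum_{j>H}\pi_j \le 1/n$, and $\|p - p_0\|_1 \le n^{-0.45}$. Suppose that these three statements hold and that $\sigma \le \sigma_0/2$.

A homogeneous linear system with fewer equations than unknowns has a nonzero solution. So some trigonometric polynomial
\[
f(z) = \sum_{k \in \{1,\ldots,m\}^d} c_k e^{2\pi i k\cdot z/r}, \qquad \sum_k |c_k|^2 = 1,
\]
vanishes at all remote atoms. It satisfies $\int_{[r,2r]^d}|f|^2 = r^d \ge 1$ and $|f|^2 \le (\sum_k|c_k|)^2 \le m^d$. With $z^{(1)}$ the first coordinate of $z$, put
\[
\psi(z) = |f(z)|^2 \sin^{2\lfloor\ell\rfloor}(z^{(1)}/r).
\]
The sine factor is at least $n^{-0.35}$ on $[r,2r]^d$, because $\sin^2 t > 0.708 > e^{-0.35}$ on $[1,2]$. It is at most $4^{-\lfloor \ell\rfloor} \le 1/n$ on $[-r/2,r/2]^d$. Therefore
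\begin{equation}
\label{apart}
\int \psi\,dG \ge n^{-0.4}, \qquad \int \psi\,dF \le 2m^d/n.
\end{equation}
On the other hand, $\psi$ is a linear combination of functions $e^{it\cdot z}$ with $\|t\| \lesssim (m + \ell)/r \lesssim \sqrt\ell$, and the moduli of its coefficients add up to at most $m^d$. For each such $t$,
\[
\Big|\int e^{it\cdot z}\,d(F - G)(z)\Big| = e^{\sigma^2\|t\|^2/2}\,\Big|\int e^{it\cdot x}(p - p_0)(x)\,dx\Big| \le n^{C_1\sigma^2 - 0.45},
\]
where $C_1$ is a constant. With \eqref{apart} this gives $n^{-0.4} \le m^d(2/n + n^{C_1\sigma^2 - 0.45})$. Since $m \lesssim \ell$, it follows that $C_1\sigma^2 \ge 0.04$ for large $n$. Take $\sigmalo = \min(\sigma_0/2,\, 0.2/\sqrt{C_1})$.
\end{proof}

\begin{remark}
\label{gap}
Proposition 1 of \citet{tokdar11} truncates \eqref{dp2} at $H = \ell^{d+s}$. The resulting bound on the prior mass outside the sieve contains the term $\exp\{-(d+s-1)\ell^{d+s}\log\ell\}$, while $\exp(-c\ell^{d+1})$ is required. That argument therefore needs $s \ge 1$. The range $s \ge 1$ already follows from our Proposition \ref{stick}, so Proposition \ref{band} serves only the remaining range. It is also the only place where \eqref{tail} is used.
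\end{remark}

\section{Prior thickness}
\label{thickness}

It remains to prove \eqref{thick}. Both cases come from the following deterministic bound.

\begin{theorem}
\label{regret}
Fix a compact set $K$ and constants $\kappa, \tau_0 > 0$. Let $q = p_{G,\tau}$, where $G$ is a probability measure on $K$ and $1/n \le \tau \le \tau_0$, and suppose that $q \ge n^{-\kappa}$ on $B$. Then, with $C$ independent of $G$ and $\tau$,
\[
\int \prod_{i=1}^n p(x_i)\,d\Pi \ge n^{-CN_\tau}\prod_{i=1}^n q(x_i) \qquad \text{for all } x_1, \ldots, x_n \in B.
\]
\end{theorem}

\begin{proof}
Lemma \ref{match}, with accuracy $n^{-\kappa-1}$, gives a measure $G'$ of mass at most one, with $O(N_\tau)$ atoms in $K$, such that $p_{G',\tau} \ge (1 - 1/n)q$ on $B$. Partition $\real^d$ into cubes of side $n^{-4}$, and let $U_1, \ldots, U_N$ be those containing an atom, so that $N \lesssim N_\tau$. Put $w_j = G'(U_j)$ and $g_j(x) = \sup_{z \in U_j}\phi_\tau(x - z)$.

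For $x \in B$, the function $\log\phi_\tau(x - \cdot)$ varies over $U_j$ by at most $CRn^{-4}/\tau^2 \le 1/n$. If $\tau \le \sigma \le (1 + 1/n)\tau$, then $\phi_\sigma \ge e^{-d/n}\phi_\tau$. For such $\sigma$ we thus have, on $B$,
\begin{equation}
\label{sandwich}
p_{F,\sigma} \ge e^{-(d+1)/n}\sum_j F(U_j)g_j, \qquad \sum_j w_j g_j \ge (1 - 1/n)q.
\end{equation}
Integrating the gamma density shows that this range of $\sigma$ has prior probability at least $cn^{-1}\exp(-b\tau^{-d}) \ge n^{-CN_\tau}$.

Now use \eqref{dp1}. We have $t^{[k]} \ge (t/n)\,k!$ for $0 \le k \le n$ and $0 < t \le n$. Also $|\alpha|^{[n]} \le n^C n!$ and $\alpha(U_j) \gtrsim n^{-4d}$. So, whenever $\sum_j k_j = n$,
\[
E\prod_j F(U_j)^{k_j} \ge n^{-CN}\,\frac{k_1!\cdots k_N!}{n!} \ge n^{-CN}\prod_j w_j^{k_j}.
\]
The last step holds because each term in the multinomial expansion of $(\sum_j w_j)^n$ is at most one. Expanding the products below and comparing them term by term, we get
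\[
E\prod_{i=1}^n \sum_j F(U_j)g_j(x_i) \ge n^{-CN}\prod_{i=1}^n\sum_j w_j g_j(x_i).
\]
The theorem follows from this, \eqref{sandwich} and the independence of $F$ and $\sigma$.
\end{proof}

\begin{proposition}[Ordinary-smooth thickness]
In the ordinary-smooth case, \eqref{thick} holds with $\Lambda = Cn^{d/(d+4)}\ell^{(3d+4)/(d+4)}$.
\end{proposition}

\begin{proof}
Define $\tau$ by $\tau^{d+4} = \ell^{d/2}/n$, so that $N_\tau \asymp n\tau^4$ and $\Lambda = Cn\tau^4\ell$. Let $G$ be the mixture of $P_0$ and the uniform law on $B$ with weights $1 - 1/n$ and $1/n$, and let $q = p_{G,\tau}$. Then $q \gtrsim 1/n$ on $B$. By Theorem \ref{regret}, it suffices to show that $\log L_n(q) \ge -Cn\tau^4\ell$ eventually.

Put $\delta = h(p_0,q)$. Lemma \ref{heat} in the Appendix gives $\delta \lesssim \tau^2 + n^{-1/2} \lesssim \tau^2$. Let $v = \{q(X_1)/p_0(X_1)\}^{1/2}$. Then $E(1-v) = \delta^2/2$ and $E(1-v)^2 \le \delta^2$, and $v \ge 1/n$ because $p_0$ is bounded. Moreover,
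\[
v^{-1/\ell} \le 1 + (1-v)/\ell + 8(1-v)^2.
\]
For $v \ge 1/2$ this is Taylor's theorem. For $1/n \le v < 1/2$, the left side is at most $e$ and the right side is at least $3$. Hence $Ev^{-1/\ell} \le e^{9\delta^2}$, and Markov's inequality gives $L_n(q)^{-1/(2\ell)} \le n^2e^{9n\delta^2}$ eventually. That is, $\log L_n(q) \ge -2\ell(2\ell + 9n\delta^2) \ge -Cn\tau^4\ell$.
\end{proof}

\begin{proposition}[Super-smooth thickness]
In the super-smooth case, \eqref{thick} holds with $\Lambda = C\ell^{d+1}$.
\end{proposition}

\begin{proof}
On $B$ we have $p_0(x) \ge ce^{-C\|x\|^2} \ge n^{-\kappa}$ for some constant $\kappa$. Apply Theorem \ref{regret} to $q = p_0$, for which $N_{\sigma_0} \lesssim \ell^d$.
\end{proof}

With the two lemmas below, this completes the proof of Theorem \ref{main}.

\appendix

\section{Appendix: Approximation lemmas and counterexamples}

\begin{lemma}
\label{match}
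Fix $\kappa > 0$. For every probability measure $F$ and every $\sigma \ge 1/n$ there is a measure $F'$ of mass at most one, carried by at most $CN_\sigma$ points of the support of $F$, such that $|p_{F,\sigma} - p_{F',\sigma}| \le n^{-\kappa}$ on $B$. Here $C$ depends only on $\kappa$ and $d$.
\end{lemma}

\begin{proof}
Put $A = \kappa + d + 1$ and $k = \lceil e^2(2A + d)\ell\rceil$. Partition $\real^d$ into cubes of side $\sigma\sqrt\ell$, and discard those farther than $\sigma\sqrt{2A\ell}$ from $B$. At most $C\{1 + R/(\sigma\sqrt\ell)\}^d$ cubes remain. By Carath\'eodory's theorem, the restriction of $F$ to each of them has the same moments of degrees $0, \ldots, 2k$ as a measure carried by at most $(2k+1)^d$ points of the support of $F$ in the closed cube. Let $F'$ be the sum of these measures. It has at most $CN_\sigma$ atoms.

Fix $x \in B$ and let $u(z) = \|x - z\|^2/(2\sigma^2)$. If $u \ge A\ell$ throughout a cube, as happens on the discarded ones, then $e^{-u} \le n^{-A}$ there. On any other cube $u \le (2A + d)\ell$, so $e^{-u}$ differs from $\sum_{j<k}(-u)^j/j!$ by at most
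\[
u^k/k! \le (eu/k)^k \le e^{-k} \le n^{-A}.
\]
That sum is a polynomial in $z$ of degree less than $2k$, so its integral is unchanged by the replacement. Adding over the cubes gives $|p_{F,\sigma}(x) - p_{F',\sigma}(x)| \le 2\sigma^{-d}n^{-A} \le n^{-\kappa}$.
\end{proof}

The next lemma corresponds to Lemma 4 of \citet{gv07}. Differentiating in the variance, instead of the standard deviation, makes one derivative enough.

\begin{lemma}
\label{heat}
In the ordinary-smooth case, $h(p_0, p_{P_0,\tau}) \le \sqrt J\,\tau^2/4$.
\end{lemma}

\begin{proof}
Let $q_t = p_0 * \phi_{\sqrt t}$. By the heat equation, $\partial_t q_t = \frac12(\Delta p_0)*\phi_{\sqrt t}$. On $\{p_0 = 0\}$ we have $\nabla p_0 = 0$, and so $\Delta p_0 = 0$ almost everywhere there, because the gradient of a $C^1$ function vanishes almost everywhere on its zero set. The Cauchy--Schwarz inequality now gives
\[
(\partial_t\sqrt{q_t})^2 = \frac{\{(\Delta p_0)*\phi_{\sqrt t}\}^2}{16q_t} \le \frac1{16}\Big\{\frac{(\Delta p_0)^2}{p_0}1_{\{p_0>0\}}\Big\} * \phi_{\sqrt t}.
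\]
Thus $\|\partial_t\sqrt{q_t}\|_2 \le \sqrt J/4$. Integrate over $0 < t < \tau^2$ and use Minkowski's inequality.
\end{proof}

The last result plays no part in the proof of Theorem \ref{main}. It justifies the hypotheses discussed in Remark \ref{compare}. Phenomena of this kind go back to \citet{birge86}.

\begin{proposition}
\label{needed}
\begin{enumerate}
\item If $\epsilon_n = o(n^{-1/3})$, then in either metric \eqref{rate} fails at some $p_0 = p_{F_0,1}$.
\item If $\epsilon_n = o(n^{-3/(2d+6)})$, then \eqref{rate} fails in the Hellinger metric at some compactly supported, twice continuously differentiable $p_0$. This includes $\epsilon_n = n^{-2/(d+4)}(\log n)^t$ for every $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take weights $w_k \propto k^{-\gamma}$, $k \ge 1$, adding up to one. We choose densities $f_k^j$ and disjoint sets $A_k^j$, $j \in \{0,1\}$, such that for every binary sequence $\xi$ the density $p_\xi = \sum_k w_k f_k^{\xi_k}$ satisfies
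\begin{equation}
\label{bits}
\int_{A_k^{\xi_k}} p_\xi \ge w_k/2, \qquad \int_{A_k^{1-\xi_k}} p_\xi \le w_k/4.
\end{equation}
For part 1, let $\gamma = 3/2$, let the $A_k^j$ be balls of a fixed large radius, and let $f_k^j$ be $\phi_1$ shifted to the center of $A_k^j$. Choosing the centers one at a time, far enough apart, gives \eqref{bits}.

For part 2, let $\gamma = (d+3)/d$ and $1/d < \beta < \gamma/(d+2)$. Let the $A_k^j$ be cubes of side $k^{-\beta}$. Their total volume is finite, so they can be packed in a bounded set. Let $f_k^j$ be a fixed smooth bump density, rescaled to fit inside $A_k^j$. The $C^2$ norm of $w_kf_k^j$ is $O(k^{\beta(d+2)-\gamma})$, which tends to zero, so each $p_\xi$ is twice continuously differentiable.

Draw $\xi$ by fair coin tosses, then $n$ observations from $p_\xi$ by first drawing their component labels, and then $p$ from the posterior. Guess $\xi_k$ to be the $j$ for which $\int_{A_k^j}p$ is larger, taking $j = 0$ in a tie. By \eqref{bits}, a wrong guess means that $A_k^0 \cup A_k^1$ contributes at least $cw_k$ to $h^2(p,p_\xi)$.

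Let $m = \lceil n^{1/\gamma}\rceil$. For $m < k \le 2m$ we have $w_k \asymp 1/n$, so label $k$ goes unused with probability bounded away from zero. Given that event, $\xi_k$ is independent of $p$ and the guess is wrong with probability $1/2$. The number $W \le m$ of wrong guesses in this range therefore has $EW \ge c_0m$ for a constant $c_0 > 0$, whence $\Pr(W \ge c_0m/2) \ge c_0/2$. So, with probability at least $c_0/2$,
\[
\|p - p_\xi\|_1 \ge h^2(p,p_\xi) \gtrsim n^{1/\gamma - 1}.
\]
If \eqref{rate} held at every $p_\xi$, this probability would tend to zero by bounded convergence.
\end{proof}

\end{document}
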